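\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\Exp}{\mathrm{Exp}}

\title{Guarded Kleene Algebra with Tests:\\ Completeness, One Atom at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmid, Kapp\'e, Kozen and Silva proved that the axioms of Guarded Kleene
Algebra with Tests (GKAT), together with the uniqueness axiom, are complete
for a semantics of trees, both without and with early termination. We give a
short proof of both theorems, starting from the axioms. It rests on three
elementary lemmas about the behavior of an expression under a single atomic
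test. It constructs no automata, normal forms or pruned expressions, and uses
neither coequations nor a metric. Early termination costs two further
applications of one of the lemmas.
\end{abstract}

\section{Introduction}

Kleene algebra with tests~\cite{kat} describes control flow by mixing regular
expressions with Boolean assertions. Its guarded fragment,
GKAT~\cite{kt,gkat}, keeps only sequencing, conditionals and while loops.
Smolka et al.~\cite{gkat} axiomatized this fragment and proved completeness
under the \emph{uniqueness axiom}, which says that certain finite systems of
equations have at most one solution. One of their laws, \emph{early
termination}, discards whatever a program does before it fails. Schmid,
Kapp\'e, Kozen and Silva~\cite{skks} showed that the remaining laws are
complete for a finer semantics of trees, and deduced completeness of the full
system from this.

Both papers finish as Salomaa~\cite{salomaa} does, by showing that two
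equivalent expressions solve the same system. Most of the effort goes into
reaching that point, especially when early termination is present.
In~\cite{gkat}, expressions are compiled to Thompson automata, the automata
are solved, and their hopeless branches are removed. In~\cite{skks}, those
branches are removed from the expression itself. It is not obvious that a
pruned expression exists, so the definable trees are first characterized by a
coequation, which is then shown to be closed under pruning. The proof that
the pruned expression is equivalent to the original also uses unique
solvability in a metric space of trees.

We keep Salomaa's last step and reach it directly.

\medskip\noindent\textbf{Our contributions.}
\begin{enumerate}
\item One structural induction (Lemma~\ref{lem:closed}) does the work of
three separate results in~\cite{skks}: the fundamental theorem, the
finiteness of the set of derivatives, and the agreement of the operational
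and denotational semantics. Because it treats one atom at a time, it needs
neither guarded sums nor the reduction of loops to productive form.
\item We turn the uniqueness axiom into a proof principle for finite
relations on expressions (Lemma~\ref{lem:coind}). The coefficients of the
system involved are single letters, so no sums have to be regrouped.
Completeness without early termination follows at once
(Theorem~\ref{thm:zero}).
\item Two more applications of this principle give completeness with early
termination (Theorem~\ref{thm:full}). We assume the uniqueness axiom only for
the full congruence, whereas~\cite{skks} assumes it for both.
\end{enumerate}

\section{Guarded Kleene Algebra with Tests}\label{sec:gkat}

Fix finite sets $\Sigma$ of \emph{actions} and $T$ of \emph{primitive tests}.
A \emph{test} is a Boolean expression over $T$, and $A$ is the finite set of
atoms of the free Boolean algebra on $T$. As in~\cite{skks}, tests are taken
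up to Boolean equivalence and regarded as subsets of $A$. Throughout, $a$ is
an atom, $b$ and $c$ are tests, and $p$ is an action. The expressions are
\[
  \Exp\ni e,f ::= b \mid p \mid e\cdot f \mid e+_b f \mid e^{(b)},
\]
where $e+_bf$ stands for \textbf{if} $b$ \textbf{then} $e$ \textbf{else} $f$,
and $e^{(b)}$ for \textbf{while} $b$ \textbf{do} $e$. We often write $ef$ for
$e\cdot f$. The test $E(e)$ is given by $E(b)=b$, $E(p)=0$,
$E(e^{(b)})=\bar b$,
\[
  E(ef)=E(e)\wedge E(f),\qquad
  E(e+_bf)=(b\wedge E(e))\vee(\bar b\wedge E(f)).
\]
The axioms are the following.
\[
\begin{array}{ll@{\qquad}ll}
\text{U1} & e+_be\equiv e & \text{S1} & (ef)g\equiv e(fg)\\
\text{U2} & e+_bf\equiv f+_{\bar b}e & \text{S2} & 0e\equiv 0\\
\text{U3} & (e+_bf)+_cg\equiv e+_{b\wedge c}(f+_cg) & \text{S3} & e0\equiv 0\\
\text{U4} & e+_bf\equiv be+_bf & \text{S4} & 1e\equiv e\\
\text{U5} & eg+_bfg\equiv(e+_bf)g & \text{S5} & e\equiv e1\\
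\text{W1} & e^{(b)}\equiv ee^{(b)}+_b1 & \text{S6} & bc\equiv b\wedge c\\
\text{W2} & (ce)^{(b)}\equiv(e+_c1)^{(b)} & &\\
\text{W3} & \multicolumn{3}{l}{\text{if $E(e)\equiv0$ and
  $g\equiv eg+_bf$, then $g\equiv e^{(b)}f$}}
\end{array}
\]
They generate the congruence $\equiv$. Omitting the early termination axiom
S3 gives the congruence $\equiv_0$. From now on, $\approx$ denotes any
congruence on $\Exp$ that contains $\equiv_0$. We use S1, S2, S4 and S6
without comment; for instance, $\bar b(be)\equiv_00$ and $a0\equiv_00$.

Section~\ref{sec:trees} recalls the semantics. The completeness proof
occupies Sections~\ref{sec:atoms} and~\ref{sec:complete}, and invokes no
earlier result. It does not use soundness either, which we prove separately
in Appendix~\ref{app:sound}.

\section{Trees}\label{sec:trees}

The definitions in this section are those of~\cite{skks}, in a more compact
notation. A \emph{tree} is a partial function
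$t:A^+\rightharpoonup\{0,1\}+\Sigma$ that is defined on $A$ and, for
$w\in A^+$, is defined on $wa$ exactly when $t(w)\in\Sigma$. Its \emph{step}
at $a$ is
\[
  t\at a=\begin{cases}
    t(a) & \text{if } t(a)\in\{0,1\},\\
    (p,\ \lambda w.\,t(aw)) & \text{if } t(a)=p\in\Sigma.
  \end{cases}
\]
A tree is determined by its steps. Set $\sem b\at a=1$ if $a\in b$ and
$\sem b\at a=0$ otherwise, and set $\sem p\at a=(p,\sem1)$. The operations
on trees are defined, by recursion on the length of words, through
\begin{gather*}
  (s+_bt)\at a=\begin{cases}
    s\at a & \text{if } a\in b,\\
    t\at a & \text{if } a\notin b,
  \end{cases}
  \qquad
  (s\cdot t)\at a=\begin{cases}
    0 & \text{if } s\at a=0,\\
    t\at a & \text{if } s\at a=1,\\
    (p,s'\cdot t) & \text{if } s\at a=(p,s'),
  \end{cases}\\
  t^{(b)}\at a=\begin{cases}
    1 & \text{if } a\notin b,\\
    0 & \text{if } a\in b \text{ and } t\at a\in\{0,1\},\\
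    (p,t'\cdot t^{(b)}) & \text{if } a\in b \text{ and } t\at a=(p,t').
  \end{cases}
\end{gather*}
We extend $\sem-$ homomorphically to $\Exp$. Since $\sem1\cdot t=t$, we have
$\sem{pg}\at a=(p,\sem g)$.

A tree is \emph{dead} if it never takes the value $1$. The
\emph{normalization} $t^\wedge$ of $t$ is given by
\[
  t^\wedge\at a=\begin{cases}
    t\at a & \text{if } t\at a\in\{0,1\},\\
    0 & \text{if } t\at a=(p,t') \text{ and $t'$ is dead},\\
    (p,t'^{\wedge}) & \text{if } t\at a=(p,t') \text{ and $t'$ is not dead}.
  \end{cases}
\]

\section{Unfolding at an atom}\label{sec:atoms}

An atom selects one branch of a conditional, and equations can be proved by
cases on atoms.

\begin{lemma}\label{lem:atoms}
\begin{enumerate}
\item[(i)] $a(e+_bf)\equiv_0ae$ if $a\in b$, and $a(e+_bf)\equiv_0af$
otherwise.
\item[(ii)] If $ae\approx af$ for every atom $a$, then $e\approx f$.
\end{enumerate}
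\end{lemma}

\begin{proof}
By U2 and U4, and then by U1,
\begin{equation}\label{eq:split}
  e+_bf\equiv_0be+_b\bar bf
  \qquad\text{and}\qquad
  g\equiv_0bg+_b\bar bg.
\end{equation}
Taking $g=be$ and using U4 gives $be\equiv_0be+_b0\equiv_0e+_b0$. For
$a\in b$, this identity, U3 and~\eqref{eq:split} yield
\[
  a(e+_bf)\equiv_0(e+_bf)+_a0\equiv_0e+_a(f+_a0)
  \equiv_0e+_aaf\equiv_0ae+_a0\equiv_0ae.
\]
The case $a\notin b$ follows by U2. This proves~(i).

For~(ii), we show $be\approx bf$ by induction on the number of atoms in $b$,
and then take $b=1$. The case $b=0$ is S2. If $a\in b$ and
$c=b\setminus\{a\}$, then~\eqref{eq:split} gives
$be\equiv_0ae+_ace\approx af+_acf\equiv_0bf$.
\end{proof}

The next definition follows syntax and semantics together.

\begin{definition}
Write $e\sim_af$ if $ae\equiv_0af$ and $\sem e\at a=\sem f\at a$. An
expression $g$ \emph{unfolds into} $S\subseteq\Exp$ if, for every atom $a$,
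\[
  g\sim_a0,\qquad g\sim_a1,\qquad\text{or}\qquad
  g\sim_apg'\ \text{ for some $p\in\Sigma$ and $g'\in S$}.
\]
The set $S$ is \emph{closed} if each of its members unfolds into $S$.
\end{definition}

Each $\sim_a$ is an equivalence relation, and unions of closed sets are
closed.

\begin{lemma}\label{lem:closed}
Every expression $e$ belongs to a finite closed set $S_e$.
\end{lemma}

\begin{proof}
We use induction on $e$, and write $Sk$ for $\{gk\mid g\in S\}$. In every
claim about $\sim_a$ below, the equality of steps is a defining clause of
Section~\ref{sec:trees}, so we only justify the part concerning $\equiv_0$.

\emph{Tests and actions.} We have $b\sim_a1$ if $a\in b$, and $b\sim_a0$
otherwise. By S5, $p\sim_ap1$. Take $S_b=\{b\}$ and $S_p=\{p,1\}$.

\emph{Conditionals.} By Lemma~\ref{lem:atoms}(i), $e+_bf\sim_ae$ if
$a\in b$, and $e+_bf\sim_af$ otherwise. Take
$S_{e+_bf}=\{e+_bf\}\cup S_e\cup S_f$.

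\emph{Sequences.} For all $g$ and $k$, associativity gives
\begin{equation}\label{eq:seq}
  gk\sim_a\begin{cases}
    0 & \text{if } g\sim_a0,\\
    k & \text{if } g\sim_a1,\\
    p(g'k) & \text{if } g\sim_apg'.
  \end{cases}
\end{equation}
Hence $S_{ef}=S_ef\cup S_f$ is closed, and it contains $ef$.

\emph{Loops.} Let $\ell=e^{(b)}$. By W1 and Lemma~\ref{lem:atoms}(i),
$\ell\sim_a1$ if $a\notin b$, whereas
\begin{equation}\label{eq:loop}
  a\ell\equiv_0(ae)\ell\qquad\text{if } a\in b.
\end{equation}
Let $a\in b$. By~\eqref{eq:loop}, $e\sim_a0$ implies $\ell\sim_a0$, and
$e\sim_ape'$ implies $\ell\sim_ap(e'\ell)$. In the remaining case
$e\sim_a1$, we use~\eqref{eq:split} twice to get
\[
  e\equiv_0\bar ae+_{\bar a}ae\equiv_0\bar ae+_{\bar a}a1
  \equiv_0e+_{\bar a}1.
\]
So $\ell\equiv_0(\bar ae)^{(b)}$ by W2. Applying~\eqref{eq:loop} to this
second loop gives $a\ell\equiv_0(a\bar ae)(\bar ae)^{(b)}\equiv_00$, and thus
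$\ell\sim_a0$. We have shown that $\ell$ unfolds into
$S_\ell=\{\ell\}\cup S_e\ell$. By~\eqref{eq:seq}, so does every member of
$S_e\ell$.
\end{proof}

\section{Completeness}\label{sec:complete}

\subsection{The uniqueness axiom as a proof principle}

A \emph{Salomaa system} consists of equations
\[
  x_i=e_{i1}x_1+_{b_{i1}}\cdots+_{b_{i(n-1)}}e_{in}x_n+_{b_{in}}c_i
  \qquad(1\le i\le n),
\]
bracketed to the right, such that $E(e_{ij})\equiv0$ for all $i,j$ and the
tests $b_{i1},\dots,b_{in},c_i$ are pairwise disjoint for each $i$. A
\emph{solution modulo $\approx$} is a tuple of expressions that makes every
equation true up to $\approx$. The congruence $\approx$ satisfies the
\emph{uniqueness axiom} if any two solutions modulo $\approx$ of a Salomaa
system are componentwise $\approx$-equivalent.

The axiom can be read as a hypothesis about $\equiv_0$ or $\equiv$, or as an
extra rule that enlarges them. Working with an arbitrary $\approx$ covers
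both readings.

\begin{lemma}\label{lem:coind}
Let $\approx$ satisfy the uniqueness axiom, and let
$R\subseteq\Exp\times\Exp$ be finite. Suppose that for every $(g,h)\in R$ and
every atom $a$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $ag\approx ac\approx ah$ for some $c\in\{0,1\}$;
\item[(b)] $ag\approx apg'$ and $ah\approx aph'$ for some $p\in\Sigma$ and
$(g',h')\in R$.
\end{enumerate}
Then $g\approx h$ for all $(g,h)\in R$.
\end{lemma}

\begin{proof}
If $\Sigma$ is empty, only (a) can occur and Lemma~\ref{lem:atoms}(ii)
applies. Otherwise, list $\Sigma\times R$ as $(p_i,g_i,h_i)$ for
$1\le i\le n$. For each $i$ and $a$, choose one instance of (a) or (b) that
holds for $(g_i,h_i)$. Put $a$ in $c_i$ if the choice is (a) with $c=1$, and
put $a$ in $b_{ij}$ if the choice is (b) with $(p,g',h')=(p_j,g_j,h_j)$. Then
\[
  x_i=p_1x_1+_{b_{i1}}\cdots+_{b_{i(n-1)}}p_nx_n+_{b_{in}}c_i
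  \qquad(1\le i\le n)
\]
is a Salomaa system. Let $r_i$ be its $i$th right-hand side with $g_j$
substituted for each $x_j$. By Lemma~\ref{lem:atoms}(i), $ar_i\equiv_0ap_jg_j$
if $a\in b_{ij}$, and $ar_i\equiv_0ac_i$ if $a$ lies in no $b_{ij}$. In both
cases $ar_i\approx ag_i$ by our choices, so $r_i\approx g_i$ by
Lemma~\ref{lem:atoms}(ii). Thus $(g_i)_i$ is a solution. By symmetry
$(h_i)_i$ is one too, and uniqueness gives $g_i\approx h_i$ for all $i$.
\end{proof}

\subsection{Completeness without early termination}

Taking $\approx$ to be $\equiv_0$ in the next statement gives the
completeness theorem of~\cite[Section~7.2]{skks}.

\begin{theorem}\label{thm:zero}
Let $\approx$ satisfy the uniqueness axiom. If $\sem e=\sem f$, then
$e\approx f$.
\end{theorem}

\begin{proof}
Let $S=S_e\cup S_f$. As $S$ is closed, every $g\in S$ and every atom $a$
satisfy
\begin{equation}\label{eq:read}
\begin{aligned}
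  \sem g\at a=c\in\{0,1\}&\ \Longrightarrow\ ag\approx ac,\\
  \sem g\at a=(p,t)&\ \Longrightarrow\ ag\approx apg'
    \text{ for some $g'\in S$ with $\sem{g'}=t$}.
\end{aligned}
\end{equation}
Equal trees have equal steps, so Lemma~\ref{lem:coind} applies to
$\{(g,h)\in S\times S\mid\sem g=\sem h\}$. This relation contains $(e,f)$.
\end{proof}

\subsection{Completeness with early termination}

Taking $\approx$ to be $\equiv$ below gives the completeness result
of~\cite[Section~7.3]{skks}.

\begin{theorem}\label{thm:full}
Let $\approx$ satisfy S3 and the uniqueness axiom. If
$\sem e^\wedge=\sem f^\wedge$, then $e\approx f$.
\end{theorem}

\begin{proof}
Let $S=S_e\cup S_f$, and first consider the relation
$\{(g,0)\mid g\in S,\ \sem g\text{ is dead}\}$. For such a $g$, the case
$g\sim_a1$ is impossible. If $g\sim_a0$, then (a) holds. If $g\sim_apg'$ with
$g'\in S$, then $\sem{g'}$ is dead too, and (b) holds because
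$a0\approx ap0$ by S3. So Lemma~\ref{lem:coind} gives $g\approx0$ whenever
$g\in S$ and $\sem g$ is dead.

It follows that~\eqref{eq:read} remains true with $\sem-^\wedge$ in place of
$\sem-$. Indeed, the only new case is $g\sim_apg'$ with $g'\in S$ and
$\sem{g'}$ dead. There $\sem g^\wedge\at a=0$, and
$ag\approx apg'\approx ap0\approx a0$ as required. Hence
Lemma~\ref{lem:coind} applies to
$\{(g,h)\in S\times S\mid\sem g^\wedge=\sem h^\wedge\}$, which contains
$(e,f)$.
\end{proof}

\section{Related work}

The closest proofs are those of~\cite{gkat,skks}, and our ingredients descend
from theirs. Both papers apply the uniqueness axiom to the system of a
bisimulation, following Salomaa~\cite{salomaa}, and Lemma~\ref{lem:coind} is
a relational form of that step. The identities behind
Lemma~\ref{lem:atoms}(i) are among the derived facts of~\cite{gkat}, where
solutions are also checked atom by atom. The expressions in $S_e$ are
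derivatives in the style of Brzozowski~\cite{brz}, defined for GKAT
in~\cite{gkat} and counted in~\cite{skks}. Both papers prove that dead
expressions are equivalent to $0$, and both use the fact that solutions of an
automaton survive the removal of its dead branches. What we add is a route
through these ideas that avoids the intermediate constructions. For
$\equiv_0$ it removes the automata, the finality theorem and the calculus of
guarded sums. For $\equiv$ it also removes the Thompson construction
of~\cite{gkat}, and the coequation, pruning lemmas and fixed-point theorem
of~\cite{skks}.

Later completeness proofs for probabilistic and weighted
GKAT~\cite{prob,weighted} also pass through a syntactic automaton and the
system of a bisimulation. The calculus for non-local control flow
in~\cite{cf} treats bisimilarity, and represents such systems inside a larger
language. The decision procedures of~\cite{outrun} handle dead states during
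the comparison of two programs, much as Theorem~\ref{thm:full} does. For the
skip-free fragment, completeness holds without the uniqueness
axiom~\cite{skipfree}, by a reduction to a difficult theorem of Grabmayer and
Fokkink~\cite{gf}.

\section{Discussion}

The proof uses neither U5 nor W3, and it needs uniqueness only for systems
whose coefficients are single actions. It does not reprove the coequational
description of the definable trees in~\cite{skks}; it shows that completeness
does not depend on that description.

Like the theorems it proves, our argument assumes the uniqueness axiom. By
Theorem~\ref{thm:sound}, each of $\equiv_0$ and $\equiv$ is complete only if
it satisfies that axiom. Whether they do is the open question raised
in~\cite{gkat} and surveyed in~\cite{survey}, and we do not address it.

\appendix
\section{Soundness}\label{app:sound}

The converses of Theorems~\ref{thm:zero} and~\ref{thm:full}, for the
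congruences generated by the axioms, are known~\cite{gkat,skks}. We include a
proof by standard inductions on length, so that both directions are available
here. The \emph{kernel} of a semantics relates the expressions that have the
same image.

\begin{theorem}\label{thm:sound}
The kernel of $\sem-$ is a congruence that contains $\equiv_0$ and satisfies
the uniqueness axiom. The kernel of $\sem-^\wedge$ is a congruence that
contains $\equiv$ and satisfies the uniqueness axiom.
\end{theorem}

\begin{proof}
By induction on $e$, we have $E(e)=\{a\mid\sem e(a)=1\}$. Neither kernel
identifies distinct tests. So if either kernel relates $E(e)$ to $0$, then
$\sem e(a)\ne1$ for all $a$. Moreover, $e^{(b)}f$ solves $x=ex+_bf$ by W1,
U5, S1 and S4. We can therefore treat W3 and the uniqueness axiom together,
using systems
\begin{equation}\label{eq:sys}
  x_i=s_{i1}x_1+_{b_{i1}}\cdots+_{b_{i(n-1)}}s_{in}x_n+_{b_{in}}r_i
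\end{equation}
in which the $r_i$ are arbitrary trees and no $s_{ij}$ has the value $1$ at
an atom.

\emph{The kernel of $\sem-$.} This is a congruence because $\sem-$ is a
homomorphism. The two sides of U1--U5, S2, S4, S6 and W1 have the same step
at every atom. For the other laws, suppose a relation on trees has the
following property: at every atom, related trees have either equal steps, or
steps $(p,s')$ and $(p,t')$ with $s'$ related to $t'$. Then related trees are
equal, by induction on the length of words. The defining clauses show that
each of the families
\[
  \bigl((rs)t,\ r(st)\bigr),\qquad
  (r1,\ r),\qquad
  \bigl(r(ct)^{(b)},\ r(t+_c1)^{(b)}\bigr)
\]
has this property, where $r,s,t$ range over trees. This gives S1, S5 and,
with $r=1$, W2.

Given two solutions $(y_i)_i$ and $(z_i)_i$ of~\eqref{eq:sys}, consider the
pairs $(ry_i,rz_i)$. If $r\at a\ne1$, the property at $a$ is immediate. If
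$r\at a=1$, the two steps are either both $r_i\at a$, or they are
$(s_{ij}y_j)\at a$ and $(s_{ij}z_j)\at a$ for some $j$. In the latter case
the property holds because $s_{ij}\at a\ne1$. Taking $r=1$ gives $y_i=z_i$.

\emph{The kernel of $\sem-^\wedge$.} Define $L(t)\subseteq A(\Sigma A)^*$ by
\[
  a\in L(t)\iff t\at a=1,\qquad
  apu\in L(t)\iff t\at a=(p,t')\text{ with }u\in L(t').
\]
Then $t$ is dead exactly when $L(t)$ is empty, and $L(t^\wedge)=L(t)$ by
induction on the length of strings. Conversely, $L(t)$ determines $t^\wedge$.
Indeed, $t^\wedge(a)=1$ exactly when $a\in L(t)$, and $t^\wedge(a)=p$ exactly
when $\{u\mid apu\in L(t)\}$ is nonempty; in that case this set is $L(t')$,
where $t\at a=(p,t')$, and we can recurse. So $s^\wedge=t^\wedge$ if and only
if $L(s)=L(t)$.

Write $K\diamond K'=\{uav\mid ua\in K,\ av\in K'\}$. Induction on length
gives $L(st)=L(s)\diamond L(t)$, and the other two defining clauses give
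\[
  L(s+_bt)=(b\diamond L(s))\cup(\bar b\diamond L(t)),\qquad
  L(t^{(b)})=\bar b\cup\bigl(b\diamond(L(t)\setminus A)
    \diamond L(t^{(b)})\bigr).
\]
The last equation determines $L(t^{(b)})$ from $L(t)$, again by induction on
length. Hence the kernel is a congruence. It satisfies S3 because $L(0)$ is
empty, and it inherits the other equational axioms from $\sem-$. Finally,
suppose the trees $x_i$ satisfy~\eqref{eq:sys} after $L$ is applied to both
sides. Every string in $L(s_{ij})$ contains an action. So whether
$u\in L(x_i)$ is decided by the data of the system and by which strictly
shorter strings lie in the sets $L(x_j)$. These sets are therefore unique.
\end{proof}

\end{document}
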